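# Rough boundary data by Fourier inversion in the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Denk, Ploß, Rau and Seiler on parameter-elliptic problems with rough boundary data, in the half-space and in domains. The parametrix is a single integral. We take the Fourier transform of the constant-coefficient inverse with respect to the coefficients, and then substitute the coefficient functions. The only result on boundary value problems that we quote is the classical $W^{2m}_p$ theorem for constant coefficients. The proof also removes the limit conditions at infinity and, in domains, the lower bound on the order of the data.

## 1. Results

### Setting

Let $1<p<\infty$. Let $\Omega$ be $\mathbb R^n_+$ or a domain with compact boundary, and put $\Gamma=\partial\Omega$. We study the problem $(\lambda-A)u=f$, $B_ju=g_j$, where
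$$A=\sum_{|\alpha|\le 2m}a_\alpha D^\alpha,\qquad B_j=\sum_{|\beta|\le m_j}b_{j\beta}\gamma_0D^\beta,\qquad m_j<2m,\quad j=1,\dots,m.$$
Here $D=-i\partial$ and $\gamma_0$ is the trace. We write $B=(B_1,\dots,B_m)$, and $A_0$, $B_{0,j}$ denote principal parts.

Throughout, the problem is *parameter-elliptic* in a closed sector $\Lambda$. This means two things.

* For some $c_0>0$, we have $|\lambda-A_0(x,\xi)|\ge c_0(|\lambda|+|\xi|^{2m})$ for all $x\in\overline\Omega$, $\xi\in\mathbb R^n$, $\lambda\in\Lambda$.
* The principal coefficients at each $x\in\Gamma$ satisfy the Shapiro–Lopatinskii condition. That is, after rotating the inner normal to $e_n$, the problem $(\lambda-A_0(x,\xi',D_n))v=0$, $B_{0,j}(x,\xi',D_n)v=0$ has no nonzero decaying solution on $\mathbb R_+$ for $0\ne(\xi',\lambda)\in\mathbb R^{n-1}\times\Lambda$. If $\Omega=\mathbb R^n_+$, the same holds for the accumulation points of these coefficients as $|x|\to\infty$.

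Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The space $H^{s,\sigma}(\mathbb R^n)$ has the norm
$$\|u\|_{s,\sigma}=\|\langle D\rangle^s\langle D'\rangle^\sigma u\|_{L^p},$$
and $H^s=H^{s,0}$. With $h=(1+|\lambda|^{1/m})^{-1/2}$, the parameter-dependent norms on $\mathbb R^n$ and $\mathbb R^{n-1}$ are
$$\|u\|_{H^{s,\sigma}_\lambda}=h^{n/p-s-\sigma}\|u(h\,\cdot)\|_{s,\sigma},\qquad \|g\|_{B^r_{pp,\lambda}}=h^{(n-1)/p-r}\|g(h\,\cdot)\|_{B^r_{pp}}.$$
Spaces on $\Omega$ are defined by restriction, with quotient norms. Spaces on $\Gamma$ are defined by charts. $C^\infty(\overline\Omega)$ denotes the restrictions of $C_c^\infty(\mathbb R^n)$.

Given $(s,\sigma)$, put
$$t=s+\sigma,\qquad r_j=t-m_j-\tfrac1p,\qquad k=\big\lceil\max\{|s-2m|,|\sigma|,|t-2m|\}\big\rceil .$$
Hypothesis $(\mathrm R_{s,\sigma})$ consists of three conditions.

* All $a_\alpha$ lie in $C^k_b(\overline\Omega)$, and the principal ones also lie in $C^1_b(\overline\Omega)$.
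* The principal $b_{j\beta}$ lie in $C_b^{\lfloor|r_j|\rfloor+1}(\Gamma)$, and the others lie in $C_b^{\lceil|r_j|\rceil}(\Gamma)$.
* $\Gamma$ is of class $C^{2m+k}$.

One endpoint needs a proviso.

$(*)$ If $p<2$ and $r_j\in\mathbb N_0$, the lower-order coefficients of $B_j$ lie in a Hölder class $C_b^{r_j+\varepsilon}$ with $\varepsilon>0$.

**Theorem 1.** *Let $s>\max_jm_j+1/p$. Suppose that either $\Omega=\mathbb R^n_+$ and $\sigma\in\mathbb R$, or $\Gamma$ is compact and $\sigma=0$. Assume $(\mathrm R_{s,\sigma})$ and $(*)$. Then for all large $\lambda\in\Lambda$,*
$$(\lambda-A,B):H^{s,\sigma}_\lambda(\Omega)\to H^{s-2m,\sigma}_\lambda(\Omega)\times\prod_jB^{r_j}_{pp,\lambda}(\Gamma)$$
*is an isomorphism. It and its inverse are bounded uniformly in $\lambda$.*

**Theorem 2.** *Let $\Gamma$ be compact, $s>\max_jm_j+1/p$, $\sigma\le0$ and $s\le s_0+2m\le s'$. Assume $(\mathrm R_{s,\sigma})$, $(\mathrm R_{s',0})$, and $(*)$ for $(s,\sigma)$. Let $\mathcal D$ be the completion of $C^\infty(\overline\Omega)$ in the norm $\|u\|_{H^t}+\|(\lambda-A)u\|_{H^{s_0}}$. Then $\mathcal D\subset H^t(\Omega)$, and for all large $\lambda\in\Lambda$ the map $(\lambda-A,B)$ extends to an isomorphism*
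$$\mathcal D\to H^{s_0}(\Omega)\times\prod_jB^{r_j}_{pp}(\Gamma).$$
*The solution with data $(f,g)$ satisfies, with $C$ independent of $\lambda$,*
$$\|u\|_{H^t_\lambda}\le C\Big(h^{|\sigma|}\|f\|_{H_\lambda^{s-2m}}+\sum_j\|g_j\|_{B^{r_j}_{pp,\lambda}}\Big).\tag{1}$$

If $s_0\le t$, then $\mathcal D$ does not depend on $\lambda$ and is the space $H^{s+\sigma}_{p,A,s_0}(\Omega)$ of [4].

### Previous work

For smooth coefficients, rough data are treated by Lions–Magenes [12], Roitberg [15] and Grubb–Kokholm [8]. Hummel [10], Hummel–Lindemulder [11] and Denk–Lindemulder–Seiler [5] estimate Poisson operators in mixed and weighted scales. Neuttiens–Sauer [13] treat half-space problems by factorization.

For finitely smooth variable coefficients, the results above go back to Denk, Ploß, Rau and Seiler: see [4, Theorem 3.12] for the half-space, [4, Theorem 4.9] for domains, and also the thesis [14]. Theirs is the only proof I know. References to [4] are to its arXiv version.

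Their smoothness hypotheses imply $(\mathrm R)$. They omit $(*)$, but Section 6 shows that both of their statements are false without a proviso at that endpoint. In Theorem 2, $(*)$ follows from $(\mathrm R_{s',0})$ unless $s'=t$. Thus Theorems 1 and 2 contain both main theorems of [4], with this one correction.

### What is new

The main novelty is the proof.

* Lemma 5 gives left and right parametrices by one formula. It replaces the small-multiplier estimates, the perturbation theorems, the covering by sets of small oscillation and the ellipticity-preserving extension of coefficients in [4]. Cutoffs are needed only to isolate and flatten the boundary.
* Uniqueness comes from the left parametrix. The classical variable-coefficient theory, which [4] quotes for this purpose, is not needed.
* The elementary Lemma 3 replaces Roitberg's trace theory. It also reduces the model problem to $s=2m$.

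The results are also stronger than those of [4]. The coefficients need no limits at infinity, so conditions (S2) and (S4) of [4] disappear. Theorem 2 drops the restrictions $\sigma>-1$ and $-1+1/p<s_0\le s+\sigma$.

Several ingredients are borrowed. The hexagon in Lemma 1 comes from [4]. Lemma 3 is an $L^p$ form of Hörmander's partial hypoellipticity [9, Appendix B.2]. Separating variables by a Fourier expansion [3] and smoothing coefficients [16] are familiar pseudodifferential devices.

## 2. Preliminaries

Let $G$ denote $\mathbb R^n$ or $\mathbb R^n_+$. We use the following standard facts. For the function space theory behind (F1)–(F3), see [17].

**(F1)** By the Marcinkiewicz multiplier theorem, $H^{s,\sigma}(G)\subset H^{s_1,\sigma_1}(G)$ if $s\ge s_1$ and $s+\sigma\ge s_1+\sigma_1$. Also, $D^\alpha$ maps $H^{s,\sigma}$ boundedly to $H^{s-\alpha_n,\sigma-|\alpha'|}$. In particular,
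$$D^\alpha:H^{s-1,\sigma+1}(G)\to H^{s-2m,\sigma}(G)\quad\text{if }|\alpha|\le2m,\ \alpha_n<2m.\tag{2}$$
The operators $\langle D\rangle^{iy}$ and $\langle D'\rangle^{iy}$ are bounded on $L^p$, with norms growing polynomially in $y\in\mathbb R$.

**(F2)** The operator $\langle D'\rangle^\tau$ is an isomorphism $H^{s,\sigma}(G)\to H^{s,\sigma-\tau}(G)$ and $B^r_{pp}\to B_{pp}^{r-\tau}$. Hence the usual trace theorem gives $\gamma_0:H^{s,\sigma}(\mathbb R^n_+)\to B_{pp}^{s+\sigma-1/p}$ for $s>1/p$. Functions in $C_b^\varrho$ multiply $B^r_{pp}$ if $\varrho>|r|$. Finally, $B^{r+1}_{pp}\subset H^r$, and $H^r\subset B^r_{pp}$ if $p\ge2$.

**(F3)** A $C^{2m+k}$ change of coordinates, composed with a cutoff, is bounded on $H^\tau_\lambda$ for $-k\le\tau\le2m+k$ and on $B^r_{pp,\lambda}$ for $-k<r<2m+k$, uniformly in $\lambda$. This follows from the chain rule, duality and interpolation. These ranges contain $t$, $s-2m$ and the $r_j$.

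**(F4) The classical model theorem** ([1], [2, §2], [7, Theorem 1.9]). If $(A_0,B_0)$ has constant coefficients, has no lower-order terms and is parameter-elliptic in $\Lambda$, then for $0\neq\mu\in\Lambda$,
$$(\mu-A_0,B_0):W^{2m}_p(\mathbb R^n_+)\to L^p(\mathbb R^n_+)\times\prod_jB_{pp}^{2m-m_j-1/p}(\mathbb R^{n-1})$$
is an isomorphism. (The statement for large $|\mu|$ gives all $\mu\ne0$ by dilation.)

**Lemma 1.** *If $l\in\mathbb N_0$ and $|s|,|\sigma|,|s+\sigma|\le l$, then $\|au\|_{s,\sigma}\le C\|a\|_{C^l_b}\|u\|_{s,\sigma}$ on $G$.*

*Proof.* Multiplication is local and $a$ can be extended by reflection, so we may take $G=\mathbb R^n$. Let $S$ be the set of all $(s,\sigma)\in\mathbb R^2$ for which the estimate holds for every $p$. By duality, $S=-S$.

The set $S$ is convex. To see this, put $J^\omega=\langle D\rangle^{\omega_1}\langle D'\rangle^{\omega_2}$ for $\omega\in\mathbb C^2$. For Schwartz functions $u,v$, the function $\Phi(\omega)=\int a\,(J^{-\omega}u)(J^\omega v)\,dx$ is entire, and it is bounded when $\operatorname{Re}\omega$ is bounded. If $\operatorname{Re}\omega\in S$, then (F1) gives
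$$|\Phi(\omega)|\le C\langle\operatorname{Im}\omega\rangle^C\|a\|_{C_b^l}\|u\|_{L^p}\|v\|_{L^{p'}}.$$
For $\omega',\omega''\in S$, apply the three lines theorem to $e^{\zeta^2}\Phi((1-\zeta)\omega'+\zeta\omega'')$. This proves convexity.

By Leibniz' rule, $(l,0)$ and $(0,l)$ lie in $S$. So does $(l,-l)$. Indeed, the usual Sobolev norm of $\langle D'\rangle^{-l}u$ gives $\|u\|_{l,-l}\simeq\sum_{j\le l}\|\partial_n^ju\|_{0,-j}$. For $i\le j\le l$, the function $\partial_n^{j-i}a\in C^i_b$ multiplies $H^{0,-i}$ by the cases already treated, and $H^{0,-i}\subset H^{0,-j}$. So Leibniz' rule applies again.

The convex hull of $\pm(l,0),\pm(0,l),\pm(l,-l)$ is the hexagon in the statement. ∎

### Rescaling

From now on $s>\max_jm_j+1/p$, $\lambda\in\Lambda$ and $|\lambda|\ge1$. Then
$$\mu:=h^{2m}\lambda\in\Lambda_1:=\{\mu\in\Lambda:2^{-m}\le|\mu|\le1\}.$$
Put
$$E=H^{s,\sigma},\qquad F=H^{s-2m,\sigma}\times\prod_jB^{r_j}_{pp},\qquad P=\big(h^{2m}(\lambda-A),\,(h^{m_j}B_j)_j\big).$$
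On $G=\mathbb R^n$, all boundary components are omitted.

For a function space $X$, let $X_h$ denote $X$ with the norm $\|u(h\,\cdot)\|_X$. On $\Omega$ and $\Gamma$ we again use restriction and charts. After cancelling the common factor $h^{n/p-t}$, Theorem 1 says that $P:E_h(\Omega)\to F_h(\Omega)$ is invertible, with $P$ and $P^{-1}$ uniformly bounded.

Below, constants are independent of $\lambda$, and $O(\cdot)$ refers to operator norms.

**Lemma 2.** *If the coefficients on $G$ satisfy $(\mathrm R_{s,\sigma})$ and $(*)$, then $P:E_h\to F_h$ is $O(1)$, and its lower-order terms are $O(h)$.*

*Proof.* The dilation $u\mapsto u(h\,\cdot)$ turns $P$ into
$$\Big(\mu-\sum_\alpha h^{2m-|\alpha|}a_\alpha(h\,\cdot)D^\alpha,\ \Big(\sum_\beta h^{m_j-|\beta|}b_{j\beta}(h\,\cdot)\gamma_0D^\beta\Big)_j\Big):E\to F.\tag{3}$$
It does not increase the $C_b^\varrho$ norms of the coefficients. Lemma 1 handles the interior terms, and (F2) handles the principal boundary terms.

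For $|\beta|<m_j$, it remains to show that $b_{j\beta}$ multiplies $B^{r+1}_{pp}$ into $B^r_{pp}$, where $r=r_j$. There are three cases.

* If $r\notin\mathbb Z$, or if $(*)$ applies, it multiplies $B^r_{pp}$.
* If $r$ is a negative integer, it multiplies the intermediate space $B_{pp}^{r+1/2}$.
* If $r\in\mathbb N_0$ and $p\ge2$, it multiplies the intermediate space $H^r$. ∎

### Normal derivatives and the model problem

**Lemma 3.** *Let $\rho,\tau\in\mathbb R$. If $u\in H^{\rho-1,\tau+1}(G)$ and $D_n^{2m}u\in H^{\rho-2m,\tau}(G)$, then $u\in H^{\rho,\tau}(G)$ and*
$$\|u\|_{\rho,\tau}\le C\big(\|u\|_{\rho-1,\tau+1}+\|D_n^{2m}u\|_{\rho-2m,\tau}\big).$$

*Proof.* On $\mathbb R^n$, the operator $\Xi=\langle D'\rangle-\partial_n$ has the inverse
$$\Xi^{-1}v=(\langle D'\rangle+\partial_n)\langle D\rangle^{-2}v=\int_0^\infty e^{-y\langle D'\rangle}v(\cdot,x_n+y)\,dy.$$
By the first formula, $\Xi:H^{\rho,\tau}\to H^{\rho-1,\tau}$ is an isomorphism for all $\rho,\tau$. By the second, $\Xi^{-1}$, like $\Xi$, preserves the distributions that vanish for $x_n>0$. So $\Xi$ is also an isomorphism between the spaces on $\mathbb R^n_+$.

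The difference $\Xi^{2m}u-\partial_n^{2m}u$ is a linear combination of the terms $\langle D'\rangle^{2m-j}\partial_n^ju$ with $j<2m$. By (F1), their norms in $H^{\rho-2m,\tau}$ are at most $C\|u\|_{\rho-1,\tau+1}$. Now apply $\Xi^{-2m}$. ∎

For a constant vector $c$ of principal coefficients, put
$$T(\mu,c)=(\mu-A_0,B_0):E(G)\to F(G).$$
Let $\mathcal U_G$ be the set of $c$ such that $T(\mu,c)$ is invertible for all $\mu\in\Lambda_1$. It is open, because $\Lambda_1$ is compact.

**Lemma 4.** *$\mathcal U_G$ contains every parameter-elliptic $c$. For $G=\mathbb R^n$, only the condition on $A_0$ is required.*

*Proof.* Put $L=\mu-A_0$. On $\mathbb R^n$, Mikhlin's theorem applies to $\langle\xi\rangle^{2m}/(\mu-A_0(\xi))$, so $L$ is invertible. By extension and restriction, $L:H^{s,\sigma}(\mathbb R^n_+)\to H^{s-2m,\sigma}(\mathbb R^n_+)$ is onto. It remains to show that $B_0$ maps its kernel bijectively onto $\prod_jB^{r_j}_{pp}$.

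Let $N^{\rho,\tau}$ be the kernel of $L$ in $H^{\rho,\tau}(\mathbb R^n_+)$. The equation $Lu=0$ expresses $D_n^{2m}u$ through the derivatives in (2). Hence Lemma 3 gives $N^{\rho-1,\tau+1}=N^{\rho,\tau}$. For fixed $\rho+\tau$ these spaces decrease as $\rho$ increases, so they depend only on $\rho+\tau$. Therefore
$$N^{s,\sigma}=N^{2m,t-2m}=\langle D'\rangle^{2m-t}N^{2m,0}.$$
Since $B_0$ commutes with $\langle D'\rangle^{2m-t}$, the claim follows from (F2) and (F4). ∎

## 3. The parametrix

Regard $z=(\mu,c)$ as a point of a real vector space $\mathbb R^d$. Then
$$T(z)=\sum_{\nu=1}^d z_\nu T_\nu$$
with fixed operators $T_\nu:E\to F$. Each $T_\nu$ is a constant multiple of the identity, of some $D^\alpha$, or of some $\gamma_0D^\beta$, placed in one component.

A function $\phi\in C_b^\infty(\mathbb R^n)$ acts on $E$ and $F$ by multiplication, through its trace on the boundary components. By Lemma 1, (F2) and Leibniz' rule, there is an integer $\ell$ such that
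$$\|\phi\|_{E\to E}+\|\phi\|_{F\to F}\le C\|\phi\|_{C_b^\ell},\qquad \|T_\nu\phi-\phi T_\nu\|_{E\to F}\le C\|\nabla\phi\|_{C_b^\ell}.\tag{4}$$
For $w\in C_b^\infty(\mathbb R^n;\mathbb R^d)$, the operator $T(w)=\sum w_\nu T_\nu$ is the boundary problem with variable coefficients $w$.

**Lemma 5.** *Let $\theta\in C_c^\infty(\mathbb R^d)$ be supported in the open set where $T(z)$ is invertible. Let $w\in C_b^\infty(\mathbb R^n;\mathbb R^d)$ satisfy $\|w\|_\infty\le M$ and $\|\nabla w\|_{C^\ell_b}\le\varepsilon\le1$. Then there are operators $Q,Q':F\to E$ of norm $O(1)$ with*
$$T(w)Q=\theta(w)+O(\varepsilon),\qquad Q'T(w)=\theta(w)+O(\varepsilon).$$
*The constants depend on $w$ only through $M$.*

*Proof.* The function $R(z)=\theta(z)T(z)^{-1}$ belongs to $C_c^\infty(\mathbb R^d;\mathcal L(F,E))$. Write $R(z)=\int e^{i\zeta\cdot z}\widehat R(\zeta)\,d\zeta$, where $\widehat R$ is an operator-valued Schwartz function. Let $e_\zeta$ be multiplication by $e^{i\zeta\cdot w(x)}$, and define
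$$Q=\int e_\zeta\,\widehat R(\zeta)\,d\zeta,\qquad Q'=\int\widehat R(\zeta)\,e_\zeta\,d\zeta .$$
Since $w$ is real, (4) gives $\|e_\zeta\|\le C\langle\zeta\rangle^\ell$ and $\|[T_\nu,e_\zeta]\|\le C\varepsilon\langle\zeta\rangle^{\ell+1}$. So the integrals converge in norm and are $O(1)$. Interchanging $T_\nu$ and $e_\zeta$ in such an integral costs $O(\varepsilon)$.

Put $R_\nu=i\partial_{\zeta_\nu}\widehat R$, the Fourier transform of $z_\nu R$. Transforming the identities $TR=\theta I_F$ and $RT=\theta I_E$ gives
$$\sum_\nu T_\nu R_\nu=\widehat\theta\, I_F,\qquad\sum_\nu R_\nu T_\nu=\widehat\theta\, I_E.$$
Now use $w_\nu e_\zeta=-i\partial_{\zeta_\nu}e_\zeta$ and integrate by parts. Writing $\equiv$ for equality up to $O(\varepsilon)$, we obtain
$$T(w)Q\equiv\sum_\nu\int w_\nu e_\zeta T_\nu\widehat R\,d\zeta=\sum_\nu\int e_\zeta T_\nu R_\nu\,d\zeta=\int\widehat\theta\,e_\zeta\,d\zeta=\theta(w),$$
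$$Q'T(w)=\sum_\nu\int R_\nu e_\zeta T_\nu\,d\zeta\equiv\sum_\nu\int R_\nu T_\nu e_\zeta\,d\zeta=\theta(w).\qquad∎$$

**Proposition 6.** *Let $a_\alpha$ on $\mathbb R^n$ and $b_{j\beta}$ on $\mathbb R^{n-1}$ satisfy $(\mathrm R_{s,\sigma})$ and $(*)$. Let $c(x)=(a_\alpha(x),b_{j\beta}(x'))$ be the vector of principal coefficients. Let $V\subset\overline G$ be closed, with $\overline{c(V)}\subset\mathcal U_G$. Then for small $h$ there is an operator $Q:F_h\to E_h$ of norm $O(1)$ such that*
$$\|u\|_{E_h}\le C\|Pu\|_{F_h},\qquad\|PQy-y\|_{F_h}\le Ch\|y\|_{F_h}$$
*for all $u\in E$ and $y\in F$ supported in $V$.*

No ellipticity is assumed outside $V$.

*Proof.* We work with the dilated operator (3), so supports lie in $h^{-1}V$. Let $z_h(x)=(\mu,c(hx))$ and $w=\eta*z_h$, where $\eta\in C_c^\infty(\mathbb R^n)$ is a fixed real function of integral $1$. Since $\|\nabla z_h\|_\infty=O(h)$, we have
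$$\|w-z_h\|_\infty=O(h),\qquad\|\nabla w\|_{C_b^\ell}=O(h).$$
Suppose a component of $c$ lies in $C^l_b$ with $l\ge1$. Then the derivatives of orders $1,\dots,l$ of the corresponding components of $z_h$ and $w$ are $O(h)$. So that component of $w-z_h$ is $O(h)$ in $C_b^l$. By Lemmas 1 and 2 and (F2),
$$P=T(w)+O(h).$$
Choose $\theta$ as in Lemma 5, equal to $1$ near the compact set $\Lambda_1\times\overline{c(V)}$. For small $h$ we have $\theta(w)=1$ near $h^{-1}V$. Lemma 5 therefore gives
$$\|PQy-y\|\le Ch\|y\|,\qquad\|Q'Pu-u\|\le Ch\|u\|.$$
For small $h$, the second bound implies $\|u\|\le C\|Pu\|$. ∎

## 4. Proof of Theorem 1

### Charts

We choose finitely many charts $\kappa_i$ on open sets $O_i$ covering $\overline\Omega$. The model domains are $G_0=\mathbb R^n$ and $G_i=\mathbb R^n_+$ for $i\ge1$. We want Proposition 6 to apply on each $V_i=\kappa_i(\overline{O_i\cap\Omega})$.

* Take $O_0=\Omega$ and $\kappa_0=\mathrm{id}$. Lemma 4 gives $\overline{c(V_0)}\subset\mathcal U_{\mathbb R^n}$.
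* If $\Omega=\mathbb R^n_+$, add the single chart $O_1=\{|x_n|<\delta\}$, $\kappa_1=\mathrm{id}$. The set $c(V_1)$ lies within distance $C\delta$ of the compact set $\overline{c(\Gamma)}\subset\mathcal U_{\mathbb R^n_+}$. So a small $\delta$ works.
* If $\Gamma$ is compact, flatten it near each $x\in\Gamma$ by a $C^{2m+k}$ chart whose derivative at $x$ is a rotation. By Lemma 4, the transformed principal coefficients at $x$ lie in the open set $\mathcal U_{\mathbb R^n_+}$. So a small neighbourhood of $x$ works, and finitely many such neighbourhoods cover $\Gamma$.

The transformed coefficients of $A$ involve at most $2m$ derivatives of $\kappa_i$, and those of $B_j$ involve at most $m_j$. The principal coefficients involve only first derivatives. Since
$$|r_j|<2m+k-m_j,\tag{5}$$
the transformed coefficients satisfy $(\mathrm R_{s,\sigma})$ and $(*)$. Extend them from $V_i$ by cutoff and reflection. Call the resulting operator $P_i:E_i\to F_i$, where $E_i=E_h(G_i)$ and $F_i=F_h(G_i)$. Let $Q_i$ be given by Proposition 6.

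A *cutoff for chart $i$* is a function $\psi\in C_b^\infty(\mathbb R^n)$ whose support has positive distance from $\mathbb R^n\setminus O_i$. We suppress $\kappa_i$ and extension by zero from the notation.

In the chart, $\psi$ is of class $C_b^{2m+k}$. By Leibniz' rule and (5), the commutator $[P_i,\psi]$ consists of lower-order terms as in Lemma 2. Hence
$$\|[P_i,\psi]\|_{E_i\to F_i}\le Ch.\tag{6}$$

Fix cutoffs $\varphi_i,\psi_i$ with $\sum\varphi_i=1$ on $\overline\Omega$ and $\psi_i=1$ near $\operatorname{supp}\varphi_i$. We have $P_i\varphi_iu=\varphi_iPu+[P_i,\varphi_i]\psi_iu$ and $\varphi_iPu=\varphi_iP_i\psi_iu$. So Proposition 6, (6) and Lemma 2 give
$$\|\varphi_iu\|_{E_i}\le C\|\varphi_iPu\|_{F_i}+Ch\|\psi_iu\|_{E_i},\qquad\|\varphi_iPu\|_{F_i}\le C\|\psi_iu\|_{E_i}\tag{7}$$
for $u\in C^\infty(\overline\Omega)$. Up to this point, $\sigma$ is arbitrary for both kinds of domain.

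### Conclusion

In the two cases of Theorem 1, a cutoff for chart $i$ maps $E_h(\Omega)$ to $E_i$ and $E_i$ to $E_h(\Omega)$, with uniform bounds. The same holds for $F$. This follows from Lemma 1 for the half-space, and from (F3) for compact $\Gamma$ and $\sigma=0$.

Summing (7) over $i$ shows that $P=O(1)$ and that
$$\|u\|_{E_h}\le C\|Pu\|_{F_h}+Ch\|u\|_{E_h}.$$
For small $h$ we absorb the last term. By density, $\|u\|_{E_h}\le C\|Pu\|_{F_h}$ for all $u\in E(\Omega)$.

For surjectivity, put $Q=\sum\psi_iQ_i\varphi_i$. By (6) and Proposition 6,
$$PQ=\sum_i\psi_iP_iQ_i\varphi_i+O(h)=\sum_i\psi_i\varphi_i+O(h)=I+O(h).$$
So $PQ$ is invertible for small $h$. Hence $P$ is bijective, with $P^{-1}=Q(PQ)^{-1}=O(1)$. ∎

## 5. Proof of Theorem 2

Use the charts of Section 4 for $(s,\sigma)$. Put $L=h^{2m}(\lambda-A)$. For $u\in C^\infty(\overline\Omega)$, put
$$\mathcal N(u)=\|u\|_{H^t_h}+\|Lu\|_{H_h^{s-2m}},\qquad \mathcal M(u)=\|Lu\|_{H_h^{s-2m}}+\sum_jh^{m_j}\|B_ju\|_{(B^{r_j}_{pp})_h}.$$

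**Step 1: the graph norm controls the mixed norms.** We claim that for $t\le\rho\le s$ and every cutoff $\psi$ for chart $i$,
$$\|\psi u\|_{H_h^{\rho,t-\rho}(G_i)}\le C_\psi\,\mathcal N(u).\tag{8}$$
For $\rho=t$ this is (F3). Suppose it holds at $\rho_0$ for all cutoffs, and let $\rho_0\le\rho\le\min(\rho_0+1,s)$.

Take a cutoff $\chi$ equal to $1$ near $\operatorname{supp}\psi$. By the induction hypothesis and (F1), the norms of $\psi u$ and $\chi u$ in $H_h^{\rho-1,t-\rho+1}$ are at most $C\mathcal N(u)$.

By ellipticity, the coefficient $a$ of $D_n^{2m}$ in the chart is bounded away from zero on $V_i$. Solving for this derivative gives
$$(hD_n)^{2m}(\psi u)=-\frac\psi a\,\chi Lu+\sum_{|\alpha|\le2m,\ \alpha_n<2m}q_\alpha\,(hD)^\alpha(\chi u),$$
where $\psi/a$ and the $q_\alpha$ are uniformly bounded in $C^k_b$.

By Lemma 1, these functions multiply $H_h^{\rho-2m,t-\rho}$, because $|\rho-2m|$, $|t-\rho|$ and $|t-2m|$ are all at most $k$. Moreover, $H^{s-2m}\subset H^{\rho-2m,t-\rho}$ by (F1). Together with (2) and (F3), this bounds the right-hand side in $H_h^{\rho-2m,t-\rho}$ by $C\mathcal N(u)$. Lemma 3, after dilation, now gives (8) at $\rho$.

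After finitely many steps we reach $\rho=s$. Thus $\|\psi_iu\|_{E_i}\le C\mathcal N(u)$.

**Step 2: a two-sided estimate.** Step 1 and the second inequality in (7) bound the boundary terms of $\mathcal M(u)$. Hence $\mathcal M(u)\le C\mathcal N(u)$.

Since $\sigma\le0$, we have $H^{s,\sigma}\subset H^t$ and $H^{s-2m}\subset H^{s-2m,\sigma}$. So (F3), the first inequality in (7) and Step 1 give
$$\|u\|_{H^t_h}\le C\sum_i\|\varphi_iu\|_{E_i}\le C\mathcal M(u)+Ch\,\mathcal N(u).$$
For small $h$ it follows that
$$C^{-1}\mathcal N(u)\le\mathcal M(u)\le C\mathcal N(u).\tag{9}$$
Both $C$ and the threshold for $h$ depend on the lower-order coefficients only through bounds for their norms.

**Step 3: completion.** Fix a large $\lambda$, and put $Y=H^{s_0}(\Omega)\times\prod_jB^{r_j}_{pp}(\Gamma)$.

By Lemma 1, $A:H^t\to H^{t-2m}$ is bounded. So a Cauchy sequence in $\mathcal D$ that tends to $0$ in $H^t$ also tends to $0$ in $\mathcal D$. This proves $\mathcal D\subset H^t(\Omega)$.

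Since $H^{s_0}\subset H^{s-2m}$, (9) gives
$$\|(\lambda-A,B)u\|_Y\simeq\|u\|_{\mathcal D},$$
with constants that may now depend on $\lambda$. So $(\lambda-A,B)$ extends to a bounded injective map $\mathcal D\to Y$ with closed range. Estimate (9) extends to $\mathcal D$, and multiplying it by $h^{n/p-t}$ gives (1).

**Step 4: surjectivity.** We have $s'\ge t$, and $A:H^{s'}\to H^{s'-2m}\subset H^{s_0}$ is bounded. Hence $H^{s'}(\Omega)\subset\mathcal D$, and on this subspace the extended operator is the classical one.

Suppose first that $(*)$ also holds for $(s',0)$. By Theorem 1, the range then contains
$$H^{s'-2m}(\Omega)\times\prod_jB_{pp}^{s'-m_j-1/p}(\Gamma).$$
This space is dense in $Y$, and the range is closed. So the map is onto.

In general, this argument applies to the principal part $B_0$, for which $(*)$ is vacuous. Estimate (9) holds uniformly for the operators $B_0+\tau(B-B_0)$, $0\le\tau\le1$. The method of continuity carries surjectivity from $\tau=0$ to $\tau=1$. ∎

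By (1) and Step 4, the solution operator is the continuous extension of the classical one, as in [4].

## 6. The endpoint condition cannot be omitted

This section is not used in the proofs. Let $p<2$.

**There is a function $b\in C_c(\mathbb R)\setminus B^0_{pp}(\mathbb R)$.** Otherwise, the closed graph theorem and duality would give $\|v\|_{L^1(0,2\pi)}\le C\|v\|_{B^0_{p'p'}}$ for all Schwartz functions $v$.

Take $v=\eta S_N$, where $S_N=\sum_{l=1}^Ne^{i2^lx}$, $\widehat\eta\in C_c^\infty(-\frac12,\frac12)$, and $|\eta|\ge1$ on $[0,2\pi]$. The right-hand side is $O(N^{1/p'})$. The mean of $|S_N|^2$ is $N$, and the mean of $|S_N|^4$ is at most $2N^2$. By Hölder's inequality, the left-hand side is therefore at least a constant times $N^{1/2}$. This contradicts $p'>2$.

**The half-plane.** Take $A=\Delta$, $B=\gamma_0\partial_2+b\gamma_0$, $\Lambda=[0,\infty)$, $s=2$ and $\sigma=1/p-1$. Then $r_1=0$, and all hypotheses of [4, Theorem 3.12] hold. But if $u\in C^\infty(\overline\Omega)$ equals $1$ near $\operatorname{supp}b\times\{0\}$, then $Bu\notin B^0_{pp}$. So the operator does not map into the data space.

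**The disc.** Correct the mean of $b$ by a smooth function, integrate, and transfer the result to the circle $\Gamma$. This gives $b_1\in C^1(\Gamma)\setminus B^1_{pp}(\Gamma)$. Take $A=\Delta$, $B=\partial_\nu+b_1\gamma_0$, $s=s'=2+1/p$, $\sigma=0$ and $s_0=1/p$. All hypotheses of [4, Theorem 4.9] hold, and $\mathcal D=H^s(\Omega)$.

Theorem 1 applies for the pair $(2,0)$, and $H^2(\Omega)\subset C(\overline\Omega)$. So smooth data $(f,g)$ close to those of the constant function $1$ give a unique solution $u\in H^2$, which has no zeros on $\Gamma$.

If $u$ belonged to $H^s$, then $\gamma_0u\in B^2_{pp}(\Gamma)\subset C^{2-1/p}(\Gamma)$. By (F2), we would get $b_1=(g-\partial_\nu u)/\gamma_0u\in B^1_{pp}$, a contradiction. So these data have no solution in $\mathcal D$.
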